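\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{W_0^{s,p}(\Omega)}
\newcommand{\Dp}{(-\Delta)_p^s}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
\textbf{Infinitely Many Solutions of Positive Energy for Local and Fractional Equations\\ with Critical Concave-convex Nonlinearities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\Omega\subset\R^n$ be a bounded domain with $C^{1,1}$ boundary, and consider
\[
\Dp u=\lambda|u|^{q-2}u+|u|^{p^*-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ in }\R^n\setminus\Omega,
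\]
where $p^*=\frac{np}{n-sp}$ and $1<q<\min\{p,p^*-1\}$. We prove that for every small $\lambda>0$ there are infinitely many solutions of positive energy, if $s=1$ and $1<p\le n-1$, or if $p=2$, $0<s<1$ and $n>2s+1$. No symmetry or topological condition is imposed on $\Omega$. For the Laplacian, this answers a question of Ambrosetti, Brezis and Cerami for all $1<q<2$ in dimensions $3\le n\le 6$. For $n\ge7$, together with a theorem of Han, it answers the question for all $q\ne 2^*-1$.
\end{abstract}

\section{Introduction}
This paper deals with the Dirichlet problem
\[
(P_\lambda)\qquad\qquad
\begin{cases}
\Dp u=\lambda|u|^{q-2}u+|u|^{p^*-2}u&\text{in }\Omega,\\
u=0&\text{in }\R^n\setminus\Omega.
\end{cases}
\]
Here $0<s\le1$, $1<q<p$, $n>sp$, $\lambda>0$, $p^*=\frac{np}{n-sp}$, and $\Omega$ is a bounded domain with $C^{1,1}$ boundary. To treat local and nonlocal operators together, we put
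\[
E(u)=\int_{\R^n}|\nabla u|^p\,dx\quad(s=1),\qquad
E(u)=\int_{\R^{2n}}\frac{|u(x)-u(x')|^p}{|x-x'|^{n+sp}}\,dxdx'\quad(s<1),
\]
and define $\Dp$ as the derivative of $E/p$. Let $D^{s,p}(\R^n)=\{u\in L^{p^*}(\R^n):E(u)<\infty\}$, with norm $\|u\|=E(u)^{1/p}$, and let $\X$ be the subspace of functions vanishing outside $\Omega$. The (weak) solutions of $(P_\lambda)$ are the critical points in $\X$ of the energy
\[
I_\lambda(u)=\frac1pE(u)-\frac\lambda q\int|u|^q\,dx-\frac1{p^*}\int|u|^{p^*}dx .
\]
We write $S_{s,p}$ for the best constant in the Sobolev inequality $S_{s,p}|u|_{p^*}^p\le E(u)$, and set
\[
\sigma=S_{s,p}^{\,n/(sp)},\qquad c_*=\frac sn\,\sigma .
\]

Let us recall what is known about the number of solutions for small $\lambda$.
\begin{itemize}
\item For $s=1$, Garc\'{\i}a Azorero and Peral Alonso \cite{GP} found infinitely many solutions of \emph{negative} energy. Zhang \cite{Z} proved the same for the fractional $p$-Laplacian. These solutions lie in a small ball of $\X$, where the Palais-Smale condition holds.
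\item For the Laplacian, Ambrosetti, Brezis and Cerami \cite{ABC} obtained two positive solutions. This was extended to the fractional Laplacian in \cite{BCSS}, and to the fractional $p$-Laplacian, in a range of exponents, in \cite{Z}.
\item If the convex power is subcritical, the problem for the Laplacian also has infinitely many solutions of \emph{positive} energy, see \cite{ABC} and Bartsch and Willem \cite{BW}.
\end{itemize}
Ambrosetti, Brezis and Cerami asked whether the last statement remains true at the critical exponent:
\begin{center}
\emph{for small $\lambda>0$, does $(P_\lambda)$ have infinitely many solutions with $I_\lambda(u)>0$?}
\end{center}
For the Laplacian, Han \cite{Han} gave a positive answer when $n\ge7$ and $2^*-1<q<2$. He used concentration estimates of the type introduced by Devillanova and Solimini \cite{DS}. The condition $q>2^*-1$ makes the concave term strong enough to prevent blow-up, and it is never satisfied when $n\le6$. To our knowledge, the question has remained open in general domains for $q\le2^*-1$. Our main result concerns this noncompact range.

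\begin{theorem}\label{main}
Let $\Omega$ be a bounded domain with $C^{1,1}$ boundary and $1<q<\min\{p,p^*-1\}$. Assume that
\begin{itemize}
\item[(a)] $s=1$ and $1<p\le n-1$, or
\item[(b)] $p=2$, $0<s<1$ and $n>2s+1$.
\end{itemize}
Then there exists $\lambda_0>0$ such that for every $\lambda\in(0,\lambda_0)$, problem $(P_\lambda)$ has infinitely many solutions, with pairwise distinct positive energies.
\end{theorem}

For the Laplacian, Theorem \ref{main} covers every $q\in(1,2)$ when $3\le n\le6$. When $n\ge7$, it leaves, together with \cite{Han}, only the exponent $q=2^*-1$.

We do not try to restore compactness, and we do not use an index theory for even functionals. Let $u_\lambda$ be the positive solution of least energy (see Lemma \ref{ground}). With $f(t)=\lambda|t|^{q-2}t+|t|^{p^*-2}t$, define
\begin{equation}\label{J}
J(u)=\frac1pE(u)-\int_\Omega G(x,u)\,dx,\qquad G(x,t)=\int_0^tf\big(\max\{\tau,-u_\lambda(x)\}\big)\,d\tau .
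\end{equation}
Then $J=I_\lambda$ on $\{u\ge-u_\lambda\}$. By the comparison principle, every critical point of $J$ belongs to this set and solves $(P_\lambda)$. Palais-Smale sequences of $J$ can form only positive bubbles. Adding $k$ concentrating Sobolev minimizers to $-u_\lambda$ gives such a sequence at the level
\[
m_k=I_\lambda(u_\lambda)+kc_* .
\]
The core of the paper is the construction of Palais-Smale sequences slightly, but strictly, above these levels. It works under the assumption
\[
(H)\qquad 1<q<\min\{p,p^*-1\},\quad\text{and}\quad
\begin{cases}
1<p\le n-1&\text{if }s=1,\\
p\ge2,\ sp<n-1&\text{if }s<1.
\end{cases}
\]

\begin{theorem}\label{levels}
Assume $(H)$. There exists $\lambda_0>0$ such that for every $\lambda\in(0,\lambda_0)$ and every sufficiently large power of two $k$, the functional $J$ has a Palais-Smale sequence at a level $m_k+\alpha_k$, where $\alpha_k>0$ and $\alpha_k\to0$ as $k\to\infty$.
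\end{theorem}

In cases (a) and (b), every positive bubble carries the energy $c_*$. Hence the weak limit of the sequence in Theorem \ref{levels} has energy congruent to $I_\lambda(u_\lambda)+\alpha_k$ modulo $c_*$, however many bubbles are lost. This distinguishes infinitely many solutions.

The levels come from a competition between two effects. Since $q<p^*-1$, it costs energy to widen a very concentrated positive bubble on the negative background $-u_\lambda$. On the other hand, the interaction of many bubbles lowers the energy, as in the work of Bahri and Coron \cite{BC}. So $k$ bubbles placed on a curve have to cross an energy barrier in order to widen. The barrier tends to zero as $k\to\infty$, because curves have zero capacity. We sweep out $\Omega$ by curves, and take the minimax of the barrier. For curves at distance of order $1/k$ from $\partial\Omega$ the barrier is $O(k^{1-n})$. A degree argument shows that somewhere in every admissible family it is at least $Ck^{(1-n)p/p^*}$, which is much larger.

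Several ingredients have predecessors. Rings of bubbles on a background of the opposite sign appear in the symmetric solutions of the Yamabe equation constructed by del Pino, Musso, Pacard and Pistoia \cite{DMPP}. Constraints on the parts of a function that emerge above a fixed height, and on their barycenters, were used for Schr\"odinger equations by Cerami, Passaseo and Solimini \cite{CPS}. Our degree computation is a version of Gromov's Borsuk-Ulam argument on binary trees \cite{Gr}, which is why $k$ is a power of two.

\begin{remark}
For $s<1$ and $p>2$, Theorem \ref{levels} is unconditional, but we obtain the conclusion of Theorem \ref{main} only under the property $(Q)$ of the limit equations stated in Section \ref{s4}. We do not claim that $(Q)$ holds in that range. We also do not prove that the energies in Theorem \ref{main} are unbounded, and we do not treat the exponent $q=p^*-1$.
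\end{remark}

Section \ref{s2} contains the notation and the preliminary results. Theorem \ref{levels} is proved in Section \ref{s3}, and Theorem \ref{main} in Section \ref{s4}.

\section{Notations and Preliminaries}\label{s2}
We assume $(H)$ from now on. The letters $c,C,C_1,\dots$ stand for positive constants which never depend on the number $k$ of bubbles. We write $|\cdot|_r$ for the $L^r$ norm, $d(x)=\dist(x,\partial\Omega)$, $F(t)=\int_0^tf$, $u\vee v=\max\{u,v\}$ and $u\wedge v=\min\{u,v\}$. These lattice operations, and truncations at positive heights, are continuous in $\X$. We often use the well-known inequality
\begin{equation}\label{lattice}
E(u\vee v)+E(u\wedge v)\le E(u)+E(v).
\end{equation}
It is an equality for $s=1$, and follows from the convexity of $|t|^p$ for $s<1$. It holds for all functions with finite $E$, including constants.

\subsection{Maxima of truncated minimizers of $S_{s,p}$}
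Put $\beta=\frac{n-sp}{p-1}$. There is a minimizer $U$ for $S_{s,p}$ such that
\[
E(U)=\int U^{p^*}=\sigma,\qquad c_1(1+|x|)^{-\beta}\le U(x)\le c_2(1+|x|)^{-\beta}.
\]
For $s=1$ it is the Aubin-Talenti function; for $s<1$ see \cite{BMS}. For small $\varepsilon>0$ let
\[
V_\varepsilon(x)=a_\varepsilon\Big(\varepsilon^{-\frac{n-sp}p}U(x/\varepsilon)-c_2\varepsilon^{\beta/p}\Big)^+,
\]
with $a_\varepsilon\ge1$ chosen so that $\int V_\varepsilon^{p^*}=\sigma$. Truncation does not increase $E$. Moreover $U^{p^*}-((U-t)^+)^{p^*}\le p^*tU^{p^*-1}$ and $U^{p^*-1}\in L^1$. Hence $a_\varepsilon\le1+C\varepsilon^\beta$ and
\begin{equation}\label{V}
\supp V_\varepsilon\subset\overline{B_1(0)},\qquad E(V_\varepsilon)\le\sigma+C\varepsilon^\beta,\qquad V_\varepsilon(x)\le C\varepsilon^{\beta/p}|x|^{-\beta}.
\end{equation}
Given $R>0$, points $a_1,\dots,a_k\in\R^n$ and numbers $t_1,\dots,t_k\in[\frac12,2]$, we set
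\begin{equation}\label{W}
W_\varepsilon=\max_{1\le i\le k}W^i,\qquad W^i(x)=t_iR^{-\frac{n-sp}p}V_\varepsilon\Big(\frac{x-a_i}R\Big).
\end{equation}
Taking the maximum instead of the sum allows us to estimate the interaction without any expansion. Define $\theta_i\in[0,t_i]$ by $\theta_1=0$ and $\sigma\theta_i^{p^*}=\int(W^i\wedge\max_{j<i}W^j)^{p^*}$, and put
\[
\mathcal G=\sum_{i=1}^k\big[(t_i-1)^2+\theta_i^p\big].
\]

\begin{lemma}\label{bubbles}
There are $\bar\varepsilon,C_1,C_2,C_3>0$, depending only on $n,s,p$, such that for $0<\varepsilon\le\varepsilon_1\le\bar\varepsilon$,
\[
I_0(W_\varepsilon)\le kc_*-C_1\mathcal G+C_2k\varepsilon^\beta .
\]
If $|a_i-a_j|\le\varepsilon_1R$ for some $j<i$, then $\theta_i^p\ge C_3(\varepsilon/\varepsilon_1)^\beta$. If $a_i=a_j$ for some $j<i$, then $\theta_i\ge\frac12$.
\end{lemma}
\begin{proof}
By scaling, let $R=1$. The function $\phi(t)=\sigma(t^p/p-t^{p^*}/p^*)$ has its maximum $c_*$ at $t=1$. By the Sobolev inequality, $I_0(u)\ge\phi(\theta)$ if $\int|u|^{p^*}=\sigma\theta^{p^*}$. Applying \eqref{lattice} repeatedly, we get
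\[
I_0(W_\varepsilon)\le\sum_i\big[\phi(t_i)-\phi(\theta_i)\big]+C_2k\varepsilon^\beta .
\]
If $\theta_i\le1$, then $\phi(\theta_i)\ge c_*\theta_i^p$, while $\phi(t_i)\le c_*-c(t_i-1)^2$. If $1<\theta_i\le t_i\le2$, then $\phi(t_i)-\phi(\theta_i)\le0$. In both cases the $i$-th term is at most $c_*-C_1[(t_i-1)^2+\theta_i^p]$ for a small $C_1$.

If $\bar\varepsilon$ is small, then $V_\varepsilon\ge c\varepsilon^{\beta/p}\varepsilon_1^{-\beta}$ on $B_{2\varepsilon_1}(0)$. When $|a_i-a_j|\le\varepsilon_1$, integration over $B_{\varepsilon_1}(a_i)$ gives $\theta_i^p\ge c\varepsilon^\beta\varepsilon_1^{n-sp-\beta p}=c(\varepsilon/\varepsilon_1)^\beta$. The last assertion is clear.
\end{proof}

\subsection{Further useful results}
We use the following known facts.
\begin{itemize}
\item[(F1)] Let $u\in\X$ solve $\Dp u=\psi\in L^\infty(\Omega)$. Then $u/d^s\in C(\overline\Omega)$, and bounded sets of data $\psi$ give relatively compact sets of quotients $u/d^s$. If $s=1$, then also $u\in C^1(\overline\Omega)$ \cite{Lie,IMS}. If $\psi\ge0$ and $\psi\not\equiv0$, then $u\ge cd^s$ \cite{Va,DQ}.
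\item[(F2)] Let $u_j\rightharpoonup u$ in $D^{s,p}(\R^n)$. Suppose that, locally in an open set, $\Dp u_j$ is the sum of a sequence bounded in $L^1$ and a sequence tending to zero in the dual norm. Then $\Dp u_j\to\Dp u$ as distributions in that set. For $s<1$ this follows from a.e.\ convergence. For $s=1$ the gradients converge locally in measure \cite{BM}.
\item[(F3)] If the $u_j$ are supported in a fixed ball, $E(u_j)\to\sigma$ and $\int|u_j|^{p^*}\to\sigma$, then a subsequence of $|u_j|^{p^*}dx$ converges weakly to $\sigma$ times a Dirac mass \cite{Lio,MS}.
\end{itemize}

The next lemma fixes $\lambda_0$ and $u_\lambda$. The uniqueness argument in its proof is the one used in \cite[Lemma 3.2]{Z}.

\begin{lemma}\label{ground}
There is $\lambda_0>0$ such that for $\lambda\in(0,\lambda_0)$, problem $(P_\lambda)$ has a solution $u_\lambda$ with $cd^s\le u_\lambda\le Cd^s$, $m_0=I_\lambda(u_\lambda)\in(-c_*,0)$, and the following properties.
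\begin{itemize}
\item[(i)] For some $\eta>0$, the only solutions with $I_\lambda\le m_0+\eta$ are $\pm u_\lambda$.
\item[(ii)] For some $\rho_0>0$, $J\ge m_0$ on the set $\{z\in\X:|(z+u_\lambda)^+|_{p^*}\le\rho_0\}$. If the $z_j$ belong to this set and $J(z_j)\to m_0$, then $|(z_j+u_\lambda)^+|_{p^*}\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $r_0>0$ with $(2r_0)^{p^*}<\sigma$, and let $m_0$ be the infimum of $I_\lambda$ on $\mathcal B=\{|u|_{p^*}\le r_0\}$. It is negative because $q<p$. For small $\lambda$, the Sobolev inequality shows that $m_0>-c_*$ and that $I_\lambda>0$ when $|u|_{p^*}$ is close to $r_0$. By Ekeland's principle, any minimizing sequence is asymptotic to a bounded Palais-Smale sequence $u_j$, and we may assume $u_j\rightharpoonup u$. By (F2) and the Brezis-Lieb lemma, $\|u_j-u\|^p=|u_j-u|_{p^*}^{p^*}+o(1)$, and the choice of $r_0$ forces $u_j\to u$. So minimizing sequences are relatively compact, and minimizers solve $(P_\lambda)$.

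Let $u$ be any solution with $I_\lambda(u)\le0$. Then $\frac sn\|u\|^p\le\frac\lambda q|u|_q^q$, so $\|u\|\le C\lambda^{1/(p-q)}$ with $C$ independent of $\lambda$. In particular $u\in\mathcal B$ for small $\lambda$. The function $\tilde u=\lambda^{-1/(p-q)}u$ has bounded norm and solves
\[
\Dp\tilde u=|\tilde u|^{q-2}\tilde u+|u|^{p^*-p}|\tilde u|^{p-2}\tilde u ,
\]
where $|u|^{p^*-p}\le|\tilde u|^{p^*-p}$ and $|u|^{p^*-p}$ is small in $L^{n/(sp)}$. The standard Moser iteration for critical equations (see \cite{GV,CMS}) gives a uniform bound for $\tilde u$, first in $L^{(p^*)^2/p}$ and then in $L^\infty$. Thus $|u|_\infty\le C\lambda^{1/(p-q)}$.

Let $r=(p+q)/2$. The function $f(t)/t^{r-1}$ decreases on an interval $(0,c\lambda^{1/(p^*-q)}]$, which contains $(0,C\lambda^{1/(p-q)}]$ for small $\lambda$. Let $u,v$ be nonzero nonnegative solutions with $I_\lambda\le0$. By (F1), $\theta=\inf_\Omega u/v>0$. If $\theta<1$, then $f(u)\ge f(\theta v)\ge\theta^{r-1}f(v)$. The comparison principle gives $u\ge\theta^{(r-1)/(p-1)}v$, contradicting the definition of $\theta$. Hence $u\ge v$, and by symmetry $u=v$. If $u$ is a minimizer, so is $|u|$. As $\Omega$ is connected, the minimizers are therefore $\pm u_\lambda$, with $u_\lambda>0$.

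If (i) fails, there are solutions $u_j\ne\pm u_\lambda$ with $I_\lambda(u_j)\to m_0$. Up to signs and a subsequence, $u_j\to u_\lambda$. By (F1), $u_j/d^s\to u_\lambda/d^s$ uniformly. So $u_j>0$ for large $j$, which contradicts uniqueness.

On $\{u\le-u_\lambda\}$, the functional $J$ coincides with a convex functional having $-u_\lambda$ as a critical point. Hence $J(z\wedge(-u_\lambda))\ge m_0$, and \eqref{lattice} gives $J(z)\ge I_\lambda(z\vee(-u_\lambda))$ for every $z$. Since $z\vee(-u_\lambda)=-u_\lambda+(z+u_\lambda)^+$, assertion (ii) follows for any $\rho_0<\min\{|u_\lambda|_{p^*},r_0-|u_\lambda|_{p^*}\}$.
\end{proof}

From now on $\lambda\in(0,\lambda_0)$ is fixed, and constants may depend on it. We need a quantitative form of (ii), which requires no nondegeneracy of $u_\lambda$.

\begin{lemma}\label{coercive}
For every $h>0$ there are $\rho_1\in(0,\rho_0]$ and $C>0$ such that
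\[
E\big((z+u_\lambda-h)^+\big)\le C\,(J(z)-m_0)\qquad\text{whenever }|(z+u_\lambda)^+|_{p^*}\le\rho_1 .
\]
\end{lemma}
\begin{proof}
Put $e=J(z)-m_0\ge0$. For $t\in[h/2,h]$, let $v_t=(z+u_\lambda-t)^+$ and $a(t)=|\{v_t>0\}|$. By \eqref{lattice}, applied to $z$ and $t-u_\lambda$,
\[
E(z)-E(z-v_t)\ge E(v_t-u_\lambda)-E(u_\lambda)\ge cE(v_t)-C\int_{\{v_t>0\}}(1+v_t).
\]
For $p\ge2$, the second inequality comes from the uniform convexity of $|\cdot|^p$ and the equation for $u_\lambda$. For $s=1$, it comes from the boundedness of $\nabla u_\lambda$. On $\{v_t>0\}$ we have $|G(x,z)-G(x,z-v_t)|\le C(1+v_t^{p^*})$. Also $J(z-v_t)\ge m_0$ by Lemma \ref{ground}(ii). For small $\rho_1$, the Sobolev inequality absorbs $\int v_t^{p^*}$, and we obtain
\[
E(v_t)\le C\,(e+a(t)).
\]
It remains to show that $a(h)\le e$. Otherwise $a(t)>e$ on $[h/2,h]$, and therefore
\[
(t'-t)^{p^*}a(t')\le Ca(t)^{p^*/p}\qquad\text{for }h/2\le t<t'\le h .
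\]
Since $a(h/2)\le(2\rho_1/h)^{p^*}$, Stampacchia's iteration lemma gives $a(h)=0$ when $\rho_1$ is small. This contradicts $a(h)>e\ge0$.
\end{proof}

Finally, we construct the curves which sweep out $\Omega$.

\begin{lemma}\label{sweep}
There are a continuous map $\pi=(\pi_1,\dots,\pi_{n-1}):\overline\Omega\to\R^{n-1}$ and $L\ge1$ such that $\pi_1\le d\le L\pi_1$, and such that for $0<t\le\operatorname{diam}\Omega$ each fiber of $\pi$ can be covered by at most $L/t$ sets of diameter at most $t$.
\end{lemma}
\begin{proof}
A $C^1$ triangulation \cite{Mu} identifies $\overline\Omega$ with a finite simplicial complex by a bi-Lipschitz map. After a barycentric subdivision, every simplex with all its vertices in the boundary is contained in the boundary. Send the boundary vertices to generic points of $\{0\}\times\R^{n-2}$, send the other vertices to generic points of $(0,\infty)\times\R^{n-2}$, and extend affinely on simplices. The first component of this map is comparable to the distance from the boundary. Every $n$-simplex has an interior vertex, so the map has rank $n-1$ on it. A fiber therefore meets each $n$-simplex in a segment, a point or the empty set. It remains to multiply the map by a small constant.
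\end{proof}

\section{Proof of Theorem \ref{levels}}\label{s3}
We shall construct a compact space $P$, a closed subset $P_0\subset P$ and a continuous map $\gamma_0:P\to\X$. The proof consists of three claims:
\begin{itemize}
\item[1.] on functions satisfying certain constraints, $J$ is larger than $m_k$ by a controlled amount (Proposition \ref{lower});
\item[2.] $J\circ\gamma_0\le m_k+o(1)$ on $P$, and $J\circ\gamma_0\le m_k+Ck^{1-n}$ on $P_0$ (Proposition \ref{upper});
\item[3.] every admissible deformation of $\gamma_0$ contains a function satisfying the constraints (Proposition \ref{link}).
\end{itemize}

We begin with the constraints. Assume $0\in\Omega$. Fix a ball $B_0$ centered at $0$, of radius at most $1$, such that $B=2B_0$ is compactly contained in $\Omega$. Fix $h>0$ such that
\[
u_\lambda\ge4h\quad\text{on }B,\qquad\text{and put}\qquad g(u)=(u+u_\lambda-2h)^+ .
\]
Let $\mu=p+\frac{np}{s(p-1)}$; note that $\mu\ge n+sp$. Define $\chi_0=1$ on $[0,1]$, $\chi_0=0$ on $[2,\infty)$, and
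\[
\chi_0(t)=\frac{(2-t)^\mu}{(2-t)^\mu+(t-1)^\mu}\qquad\text{for }1\le t\le2 .
\]
By a \emph{packing} we mean a family $(x_i,r_i)_{i=1}^k$ such that the open balls $B_{3r_i}(x_i)$ are disjoint and contained in $B_0$. Given a packing, set
\[
B_i=B_{2r_i}(x_i),\qquad\mathcal A_i=B_i\setminus\overline{B_{r_i}(x_i)},\qquad\chi_i(x)=\chi_0\big(|x-x_i|/r_i\big),\qquad\chi=\sum_i\chi_i .
\]
We decompose $u\in\X$ by means of
\[
w=(u+h)^+,\qquad v_i=\chi_iw,\qquad v=\sum_iv_i,\qquad z=u-v,\qquad y_i=(v_i-h)^+ .
\]
Thus $v_i$ is the part of $u$ emerging above the height $-h$ near $x_i$, and $z$ is the background. The quantities
\begin{gather*}
M_i=\int y_i^{p^*}dx,\qquad b_i=\int(x-x_i)\,y_i^{p^*}dx,\qquad
\Psi_i=\int_B\frac{g(u)^{p-1}}{(1+|x-x_i|/r_i)^{n+sp}}\,dx,\\
\Theta=\max\Big\{|(z+u_\lambda)^+|_{p^*},\ \max_i\|w\|_{L^{p^*}(\mathcal A_i)}\Big\}
\end{gather*}
depend continuously on $u$ and on the packing.

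\begin{proposition}\label{lower}
There are $\rho,\kappa,c_0,\eta_0>0$, independent of $k$ and of the packing, with the following property. If
\[
\Theta\le\rho\qquad\text{and}\qquad M_i=\sigma,\quad b_i=0,\quad\Psi_i\le\kappa r_i^n\quad\text{for all }i,
\]
then
\begin{equation}\label{low}
J(u)\ge m_k+c_0\Big(\int_Bg(u)^{p-1}\Big)^{p/p^*}.
\end{equation}
If in addition $\Theta=\rho$, then $J(u)\ge m_k+\eta_0$.
\end{proposition}
\begin{proof}
We take $\rho\le\rho_1$, with $\rho_1$ from Lemma \ref{coercive}, and $\kappa$ small. The constants $c,C$ below do not depend on $\rho$ or $\kappa$. Put $\zeta_i(x)=r_i^{-1}\dist(x,\R^n\setminus\mathcal A_i)$. Then
\begin{equation}\label{chi}
c\zeta_i^\mu\le\chi_i(1-\chi_i)\le C\zeta_i^\mu,\qquad|\nabla\chi_i|\le Cr_i^{-1}\zeta_i^{\mu-1}.
\end{equation}
Define
\[
A_i=B_i\cap\{w>0\},\qquad N_i=\int_{A_i}(1+w^{p-1}),\qquad Y_i=|\zeta_i^{\mu/p}w|_{p^*},\qquad e_i=E(v_i)-\sigma,
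\]
and
\[
\mathcal X=\sum_i(e_i+Y_i^p)+\big(J(z)-m_0\big).
\]
All terms of $\mathcal X$ are nonnegative, by $v_i\ge y_i$, the Sobolev inequality and Lemma \ref{ground}(ii). On $B\cap\{w>0\}$ we have
\begin{equation}\label{gw}
g(u)\ge w+h,\qquad g(z)\ge(1-\chi)w+h .
\end{equation}
Hence $N_i\le C\Psi_i\le C\kappa r_i^n$, and so
\begin{equation}\label{small}
r_i^{-sp}N_i^{sp/n}\le C\kappa^{sp/n},\qquad N_i\le r_i^{-sp}N_i\le C\kappa^{sp/n}N_i^{p/p^*}.
\end{equation}

\medskip\noindent{\bf Step 1.} {\it Splitting of the norm.} We claim that
\begin{equation}\label{split}
E(u)\ge\sum_iE(v_i)+E(z)+c\sum_iY_i^p-C\kappa^{sp/n}\sum_iN_i^{p/p^*}.
\end{equation}
Let $\mathcal R_i=r_i^{-sp}\int\zeta_i^{\mu-p}w^p$. Suppose first that $s<1$, so that $p\ge2$. Write $\delta u=u(x)-u(x')$ and $d\nu=|x-x'|^{-n-sp}dxdx'$. By symmetry, it suffices to consider pairs with $u(x)\ge u(x')$. Put $\vartheta=|\delta\chi|\,w(x')$, so that $|\delta v-\chi(x)\delta w|=\vartheta$. If $w(x')=0$, then $\vartheta=0$ and $\delta u\ge\delta w\ge0$. Otherwise $\delta u=\delta w$. Since $1-t^p-(1-t)^p\ge ct(1-t)$ on $[0,1]$, in both cases
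\begin{equation}\label{pair}
|\delta u|^p\ge|\delta v|^p+|\delta z|^p+c\,\chi(x)(1-\chi(x))|\delta w|^p-C\big(|\delta w|^{p-1}\vartheta+\vartheta^p\big).
\end{equation}

Let $\mathcal N_i$ be the set of pairs with $|x-x'|<\frac{r_i}2\max\{\zeta_i(x),\zeta_i(x')\}$. For such a pair, the segment $[x,x']$ lies in $\mathcal A_i$ and the values of $\zeta_i$ on it are comparable. By \eqref{chi} and Young's inequality, the last two terms of \eqref{pair} add up to at least
\[
c\,\zeta_i(x)^\mu|\delta w|^p-C\zeta_i(x')^{\mu-p}w(x')^p\,r_i^{-p}|x-x'|^p .
\]
Their total contribution from $\mathcal N_i$ is therefore at least $c\mathcal D_i-C\mathcal R_i$, where $\mathcal D_i=\int_{\mathcal N_i}\zeta_i(x)^\mu|\delta w|^pd\nu$.

For a pair outside $\bigcup_i\mathcal N_i$, each $\zeta_i$ is at most $3|x-x'|/r_i$ on $[x,x']$. So $|\delta\chi_i|\le C\min\{1,|x-x'|/r_i\}^\mu$, and
\[
\frac{|\delta w|^{p-1}\vartheta+\vartheta^p}{|x-x'|^{n+sp}}\le C\sum_i\frac{\big(\mathbf 1_{B_i}(x)+\mathbf 1_{B_i}(x')\big)\,w(x)^{p-1}w(x')}{(r_i+|x-x'|)^{n+sp}}.
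\]
The same bound holds for $(\sum_i|\delta v_i|^p-|\delta v|^p)|x-x'|^{-n-sp}$, which vanishes unless $x$ and $x'$ lie in two different balls $B_i$. For $x\in B_i$ we have
\[
\int_{\R^n}\frac{w(x')+w(x')^{p-1}}{(r_i+|x-x'|)^{n+sp}}\,dx'\le C\big(r_i^{-n-sp}\Psi_i+1\big)\le Cr_i^{-sp}.
\]
Here we used \eqref{gw} and $p\ge2$ inside $B$, and $w\le h+(z+u_\lambda)^+$ outside $B$. These errors thus contribute at most $C\sum_ir_i^{-sp}N_i$, and
\begin{equation}\label{split2}
E(u)\ge\sum_iE(v_i)+E(z)+\sum_i\big(c\mathcal D_i-C\mathcal R_i-Cr_i^{-sp}N_i\big).
\end{equation}
Next we estimate $E(\zeta_i^{\mu/p}w)$. On $\mathcal N_i$ we use the product rule for differences. Outside $\mathcal N_i$ we bound the difference by the sum of the two values, which contributes at most $C\int(r_i\zeta_i)^{-sp}\zeta_i^\mu w^p\le C\mathcal R_i$. Therefore
\begin{equation}\label{Y}
Y_i^p\le CE(\zeta_i^{\mu/p}w)\le C(\mathcal D_i+\mathcal R_i).
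\end{equation}

If $s=1$, then \eqref{pair} holds for all $p>1$ with gradients in place of differences and with $\vartheta=w|\nabla\chi|$. Young's inequality and the product rule give \eqref{split2} and \eqref{Y} directly, with $\mathcal D_i=\int\zeta_i^\mu|\nabla w|^p$.

Finally, let $\iota=p/\mu$, so that $\zeta_i^{\mu-p}w^p=(\zeta_i^{\mu/p}w)^{p(1-\iota)}w^{p\iota}$. Since $\iota n/s\le p-1$, H\"older's inequality, \eqref{small} and Young's inequality give
\[
\mathcal R_i\le r_i^{-sp}\,Y_i^{p(1-\iota)}N_i^{\frac{sp}n+\frac{\iota p}{p^*}}\le C\kappa^{sp/n}\big(Y_i^p+N_i^{p/p^*}\big).
\]
With \eqref{small}, \eqref{split2} and \eqref{Y}, this proves \eqref{split} for small $\kappa$.

\medskip\noindent{\bf Step 2.} {\it Estimates for the emerging parts.} We claim that
\begin{equation}\label{emerge}
\int y_i^{p^*-1}\le Ce_i,\qquad\int y_i^{p-1}\le|A_i|+Ce_i^{p^*/p}.
\end{equation}
Indeed, $v_i^{p^*}\ge y_i^{p^*}+hy_i^{p^*-1}$. By the Sobolev inequality and $M_i=\sigma$,
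\[
\sigma+e_i\ge\sigma\Big(1+\frac h\sigma\int y_i^{p^*-1}\Big)^{p/p^*}.
\]
As $\int y_i^{p^*-1}\le C$ by H\"older's inequality, the first estimate follows. For $t\ge1$, the number $\int((y_i-t)^+)^{p^*}$ is at most $\sigma$, so the Sobolev inequality gives
\[
E((y_i-t)^+)\ge\int((y_i-t)^+)^{p^*}\ge\sigma-p^*t\int y_i^{p^*-1}\ge\sigma-Cte_i .
\]
By \eqref{lattice}, $E(v_i\wedge(h+t))\le E(v_i)-E((y_i-t)^+)\le Cte_i$. Hence
\[
|\{y_i>t\}|\le Ce_i^{p^*/p}\,t^{-(p-1)p^*/p}\qquad(t\ge1).
\]
Integrating against $t^{p-2}dt$, we get the second estimate.

\medskip\noindent{\bf Step 3.} {\it Control of the errors.} We claim that
\begin{equation}\label{errors}
\sum_iN_i^{p/p^*}\le C\mathcal X,\qquad\int_Bg(u)^{p-1}\le C\mathcal X^{p^*/p}.
\end{equation}
By \eqref{gw}, $w\le y_i+g(z)$ and $g(z)\ge h$ on $A_i$. So \eqref{emerge} yields
\[
N_i\le Ce_i^{p^*/p}+C\int_{B_i}\big((g(z)-h/2)^+\big)^{p^*}.
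\]
Since $g(z)\le g(u)$ and $\Psi_i\le\kappa r_i^n$, the function $(g(z)-h/2)^+$ vanishes on at least half of $B_i$ when $\kappa$ is small. We apply the scale invariant Sobolev-Poincar\'e inequality in each of the disjoint balls $B_i$, and then Lemma \ref{coercive}. This gives
\[
\sum_iN_i^{p/p^*}\le C\sum_ie_i+CE(g(z))\le C\mathcal X .
\]
Moreover $g(u)\le g(z)+v\le2g(z)+\sum_iy_i$, and $g(z)^{p-1}\le C((z+u_\lambda-h)^+)^{p^*}$. The second estimate in \eqref{errors} now follows from the first, \eqref{emerge} and Lemma \ref{coercive}.

\medskip\noindent{\bf Step 4.} {\it Estimates for the power terms.} Let $\Phi(t)=F((t-h)^+)$. This function is convex and $0\le\Phi'(t)\le Ct^{p^*-1}$ for $t\ge0$. On $\{v>0\}$ we have $u=w-h$ and $z=(1-\chi)w-h$, both larger than $-u_\lambda$. On this set, therefore,
\begin{align*}
G(x,u)-G(x,z)&\le F(h)+\Phi(w)-\Phi((1-\chi)w)\\
&\le F(h)+\Phi(\chi w)+C\min\{\chi,1-\chi\}\,w^{p^*}.
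\end{align*}
Here $\Phi(\chi w)=\sum_iF(y_i)$, and H\"older's inequality gives $\int\zeta_i^\mu w^{p^*}\le\rho^{p^*-p}Y_i^p$. We now use the assumption $q<p^*-1$: for every $\epsilon>0$ we have $y_i^q\le\epsilon y_i^{p^*-1}+C_\epsilon$. Together with \eqref{emerge}, this yields
\[
\int_\Omega\big(G(x,u)-G(x,z)\big)\le\frac{k\sigma}{p^*}+\sum_i\big(C\epsilon e_i+C\rho^{p^*-p}Y_i^p+C_\epsilon N_i\big).
\]
Combining this with \eqref{small}, \eqref{split} and \eqref{errors}, we get
\[
J(u)\ge m_k+\big(c-C\epsilon-C\rho^{p^*-p}-C_\epsilon\kappa^{sp/n}\big)\mathcal X .
\]
We fix first $\epsilon$ and $\rho$, and then $\kappa$, so that $J(u)\ge m_k+\frac c2\mathcal X$. By \eqref{errors}, this proves \eqref{low}.

\medskip\noindent{\bf Step 5.} {\it The case $\Theta=\rho$.} If there is no $\eta_0$ as stated, then $\mathcal X\to0$ along a sequence of functions and packings (with varying $k$) satisfying the assumptions and $\Theta=\rho$. By Lemma \ref{ground}(ii), $|(z+u_\lambda)^+|_{p^*}\to0$. So eventually $\|w\|_{L^{p^*}(\mathcal A_i)}=\rho$ for some $i$. By \eqref{gw}, $\|(1-\chi_i)w\|_{L^{p^*}(\mathcal A_i)}\to0$, and hence
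\begin{equation}\label{ann}
\|v_i\|_{L^{p^*}(\mathcal A_i)}\to\rho .
\end{equation}
On the other hand, $E(v_i)\to\sigma$ and $M_i=\sigma$ imply $\int(v_i^{p^*}-y_i^{p^*})\to0$. Rescale $B_i$ to $B_2(0)$. By (F3), along a subsequence both $v_i^{p^*}$ and $y_i^{p^*}$ concentrate at a single point. Since $b_i=0$, this point is the origin, which contradicts \eqref{ann}.
\end{proof}

The proposition remains true if $\kappa$ is decreased. We fix $\kappa$ so small that, in addition,
\begin{equation}\label{kappa}
\Psi_i>\kappa r_i^n\qquad\text{whenever }u\ge0\text{ on }B_i .
\end{equation}

We turn to the second claim. Let $R=K/k$, where $K\ge2$ is a large constant, and let $\pi$, $L$ be as in Lemma \ref{sweep}. Let $P$ be the compact space
\[
P=\Big\{(a,t,\tau)\in\Omega^k\times[\tfrac12,2]^k\times[0,2]:\ \pi(a_1)=\dots=\pi(a_k),\ \pi_1(a_1)\ge8R\Big\}\Big/\mathfrak S_k,
\]
where the symmetric group permutes the pairs $(a_i,t_i)$. Let $P_0\subset P$ be the closed subset where at least one of the following holds:
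\[
\pi_1(a_1)=8R;\qquad\tau\in\{0,2\};\qquad t_i\in\{\tfrac12,2\}\text{ for some }i;\qquad a_i=a_j\text{ for some }i\ne j .
\]

\begin{proposition}\label{upper}
If $K$ is large enough, then for all large $k$ there is a continuous map $\gamma_0:P\to\X$, given by \eqref{gamma} below with any sufficiently small $\varepsilon_0>0$, such that
\[
\max_PJ\circ\gamma_0\le m_k+o(1)\quad\text{as }k\to\infty,\qquad\max_{P_0}J\circ\gamma_0\le m_k+Ck^{1-n}.
\]
\end{proposition}
\begin{proof}
Put $D=\pi_1(a_1)\ge8R$ and $d_a(x)=\min_i|x-a_i|$. Then $D\le d(a_i)\le LD$ for all $i$. Constants are independent of $K$ until $K$ is fixed in Step 2.

\medskip\noindent{\bf Step 1.} {\it Removing the background near the points $a_i$.} If $sp<n-1$, let
\[
\varphi=\min\Big\{1,\Big(2-\frac{d_a}{2R}\Big)^+\Big\},\qquad\omega=kR^{n-sp}D^{sp}.
\]
In the remaining case $s=1$, $p=n-1$, let $R'=\sqrt{2RD}\in[4R,D/2]$ and
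\[
\varphi=\min\Big\{1,\frac{\log^+(R'/d_a)}{\log(R'/2R)}\Big\},\qquad\omega=D^p\Big(\log\frac D{2R}\Big)^{1-p}+(RD)^{\frac{n-1}2}.
\]
In both cases $\varphi=1$ on $\{d_a\le2R\}$, $\supp\varphi\subset\{d_a\le D/2\}$, and
\begin{equation}\label{cap}
D^{sp}E(\varphi)+|\supp\varphi|\le C\omega .
\end{equation}
In the first case this follows from \eqref{lattice}, since $\varphi$ is the maximum of $k$ standard cut-off functions. In the second case it follows from the bound $|\{d_a\le r\}|\le Cr^{n-1}$, which holds because the $a_i$ lie on one fiber of $\pi$. For fixed $K$, in both cases,
\begin{equation}\label{omega}
\sup_P\omega\to0\quad\text{as }k\to\infty,\qquad\omega=O(k^{1-n})\quad\text{when }D=8R .
\end{equation}

Let $g_1\ge0$ be supported in $\{d_a\le D/2\}$, let $0\le g_2\le u_\lambda$, and suppose that their supports are at distance at least $R$. Then
\begin{equation}\label{cross}
E(g_1-g_2)\le E(g_1)+E(g_2)+CR^{-sp}\int\big(D^sg_1^{p-1}+D^{s(p-1)}g_1\big),
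\end{equation}
and the last term can be omitted if $s=1$. Indeed, for $s<1$ the cross term is at most
\[
C\int_{\R^{2n}}\big(g_1(x)^{p-1}g_2(x')+g_1(x)g_2(x')^{p-1}\big)\,d\nu,
\]
and $g_2(x')\le C(D+|x-x'|)^s$ for $x\in\supp g_1$.

Choose $C_4$ so that $u_\lambda\le H:=C_4D^s$ wherever $d\le2LD$. Define
\[
\psi=(u_\lambda\vee H)-H\varphi,\qquad\widehat u=u_\lambda\wedge\psi .
\]
Then $0\le\widehat u\le u_\lambda$, $\widehat u=0$ on $\{d_a\le2R\}$, and $\widehat u=u_\lambda$ outside $\supp\varphi$. The function $\widehat u\in\X$ depends continuously on $a$. Since $(u_\lambda\vee\psi)\vee H=u_\lambda\vee H$, we have $E(u_\lambda\vee\psi)\ge E(u_\lambda\vee H)$. Using \eqref{lattice}, then \eqref{cross} with $g_1=H\varphi$ and $g_2=(u_\lambda-H)^+$, and \eqref{cap}, we get
\[
E(\widehat u)\le E(u_\lambda)+E(\psi)-E(u_\lambda\vee H)\le E(u_\lambda)+C\omega .
\]
Let $z_\tau=-(1-\tau)u_\lambda-\tau\widehat u$. The convexity of $E$ and \eqref{cap} give
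\begin{equation}\label{back}
I_\lambda(z_\tau)\le m_0+C\omega\qquad(0\le\tau\le1).
\end{equation}

\medskip\noindent{\bf Step 2.} {\it Adding the bubbles.} Let $W_\varepsilon$ be given by \eqref{W}, with $0<\varepsilon\le\varepsilon_1:=2L/K$. The fiber containing the $a_i$ is covered by at most $k/2$ sets of diameter at most $2L/k=\varepsilon_1R$. So for at least $k/2$ indices $i$ there is $j<i$ with $|a_i-a_j|\le\varepsilon_1R$. By Lemma \ref{bubbles},
\begin{equation}\label{gain}
\mathcal G\ge ck(\varepsilon/\varepsilon_1)^\beta .
\end{equation}
If $s<1$, then $p\ge2$ and $\beta<n$. By \eqref{V}, $\int W_\varepsilon^r\le CkT^rR^n$ for $r\in\{1,p-1\}$, where $T^p=\varepsilon^\beta R^{sp-n}$. For $g_1=W_\varepsilon$ and $g_2=\widehat u$, the last term in \eqref{cross} is then at most
\[
CkR^{n-sp}(D^{sp}+T^p)=C(\omega+k\varepsilon^\beta).
\]
By \eqref{gain}, $k\varepsilon^\beta\le C\varepsilon_1^\beta\mathcal G$. We can thus fix $K$ so large that Lemma \ref{bubbles} and \eqref{back} give, for all $s\le1$ and $\varepsilon\le\varepsilon_1$,
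\begin{equation}\label{stage2}
I_0(W_\varepsilon)\le kc_*-c\mathcal G,\qquad I_\lambda(W_\varepsilon-\widehat u)\le m_k+C\omega-c\mathcal G .
\end{equation}

\medskip\noindent{\bf Step 3.} {\it Conclusion.} For $0<\varepsilon_0<\varepsilon_1$ define
\begin{equation}\label{gamma}
\gamma_0(a,t,\tau)=
\begin{cases}
z_\tau+W_{\varepsilon_0}&\text{if }0\le\tau\le1,\\
-\widehat u+W_{\varepsilon_0+(\tau-1)(\varepsilon_1-\varepsilon_0)}&\text{if }1\le\tau\le2 .
\end{cases}
\end{equation}
This map is continuous and invariant under permutations. Since $\gamma_0\ge-u_\lambda$, we have $J\circ\gamma_0=I_\lambda\circ\gamma_0$.

Fix $k$ and let $\varepsilon_0\to0$. The functions $z_\tau$ range over a compact subset of $\X$. The functions $W_{\varepsilon_0}$ are bounded in $\X$ and tend to zero in measure, as do their gradients if $s=1$, uniformly in the parameters. By the Brezis-Lieb lemma, for all sufficiently small $\varepsilon_0$,
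\begin{equation}\label{stage1}
I_\lambda(z_\tau+W_{\varepsilon_0})\le I_\lambda(z_\tau)+I_0(W_{\varepsilon_0})+k^{1-n}.
\end{equation}
From \eqref{back}, \eqref{stage2} and \eqref{stage1},
\[
J\circ\gamma_0\le m_k+C\omega+k^{1-n}-c\mathcal G\qquad\text{on }P .
\]
By \eqref{omega}, this gives the estimate on $P$, and also the estimate on the part $D=8R$ of $P_0$. For $\tau=0$ we use \eqref{stage1} and $I_\lambda(z_0)=m_0$. On the rest of $P_0$, Lemma \ref{bubbles} and \eqref{gain} show that $\mathcal G$ is bounded below by a positive constant, so $J\circ\gamma_0<m_k$ there for large $k$.
\end{proof}

For large $k$, the map $\gamma_0$ takes values in $\{J<m_k+\eta_0\}$. Let $\Gamma_k$ be the set of continuous maps $\gamma:P\to\{J<m_k+\eta_0\}$ which are homotopic to $\gamma_0$ within this sublevel set, by a homotopy which is constant on $P_0$. We now prove the third claim.

\begin{proposition}\label{link}
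Let $k$ be a large power of two, and let $\varepsilon_0$ be sufficiently small, depending on $k$. Then
\[
\max_PJ\circ\gamma\ge m_k+ck^{(1-n)p/p^*}\qquad\text{for every }\gamma\in\Gamma_k .
\]
\end{proposition}
\begin{proof}
We use the degree modulo $2$. It is defined for a continuous section, with compact zero set, of a vector bundle whose rank equals the dimension of the base manifold. It depends only on a neighborhood of the zero set, it is invariant under homotopies with compact zero set, and it counts nondegenerate zeros.

\medskip\noindent{\bf Step 1.} {\it A manifold of packings.} Let $\mathcal T_0=(0,\infty)$ and
\[
\mathcal T_{j+1}=(S^{n-1}\times\mathcal T_j\times\mathcal T_j)\big/\big((\xi,\mathbf x',\mathbf x'')\sim(-\xi,\mathbf x'',\mathbf x')\big).
\]
The involution is free, so each $\mathcal T_j$ is a manifold. To a point of $\mathcal T_j$ we attach an unordered family of $2^j$ pairs $(x_i,r_i)$, such that the balls $B_{3r_i}(x_i)$ are disjoint and lie in the ball of radius $3\sum r_i$ about $0$. To $r\in\mathcal T_0$ we attach $(0,r)$. Suppose that the sums of the radii of $\mathbf x'$ and $\mathbf x''$ are $r'$ and $r''$. Then to $(\xi,\mathbf x',\mathbf x'')$ we attach the union of the first family translated by $3r''\xi$ and the second family translated by $-3r'\xi$.

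Let $k=2^j$, and define $\ell$ so that $9k\ell$ is the radius of $B_0$. The set
\[
\mathcal T=\Big\{\mathbf x\in\mathcal T_j:\ r_i>\ell\text{ for all }i,\ \sum_ir_i=3k\ell\Big\}
\]
is a manifold of dimension $n(k-1)$. Its closure $\overline{\mathcal T}$ in $\mathcal T_j$ is compact, and every point of $\overline{\mathcal T}$ defines a packing.

For $u\in\X$ and $\mathbf x\in\overline{\mathcal T}$, consider the equations
\begin{equation}\label{system}
M_i=\sigma,\qquad b_i=0,\qquad\Psi_i=\kappa(r_i-\ell)^n\qquad(1\le i\le k).
\end{equation}
Since $M_i>0$ implies $\Psi_i>0$, every solution has $\mathbf x\in\mathcal T$. We claim that
\begin{equation}\label{height}
J(u)\ge m_k+ck^{(1-n)p/p^*}\qquad\text{if \eqref{system} holds and }\Theta\le\rho .
\end{equation}
Let $\mathcal I=\{i:r_i\ge2\ell\}$. Then $\sum_{i\in\mathcal I}r_i\ge k\ell$, so $\sum_{i\in\mathcal I}r_i^n\ge k\ell^n$. For $i\in\mathcal I$ we have $r_i^{-n}\Psi_i\ge2^{-n}\kappa$. Hence the Hardy-Littlewood maximal function of $\mathbf 1_Bg(u)^{p-1}$ is at least $c\kappa$ on the disjoint balls $B_i$, $i\in\mathcal I$. The weak $(1,1)$ inequality gives $\int_Bg(u)^{p-1}\ge ck\ell^n\ge ck^{1-n}$, and \eqref{height} follows from Proposition \ref{lower}.

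\medskip\noindent{\bf Step 2.} {\it Homotopy invariance.} Let $\mathcal P$ be the manifold, of dimension $(n+1)k+1$, given by
\[
\mathcal P=\Big\{(a,t,\tau)\in\Omega^k\times(\tfrac12,2)^k\times(0,2):\ \text{the $a_i$ are distinct},\ \pi_1(a_i)>8R\text{ for all }i\Big\}\Big/\mathfrak S_k .
\]
It contains $P\setminus P_0$ as a closed subset. Let $\gamma_\varsigma$, $0\le\varsigma\le1$, be a homotopy from $\gamma_0$ to $\gamma_1=\gamma$ as in the definition of $\Gamma_k$. By Dugundji's theorem, extend it continuously from $P\setminus P_0$ to $\mathcal P$, with values in $\X$. On $\mathcal P\times\mathcal T$ define
\[
\mathcal S_\varsigma=\Big(\big(\pi(a_i)-\tfrac1k\textstyle\sum_l\pi(a_l)\big)_i,\ \big(M_i-\sigma,\,b_i\big)_i,\ \big(\Psi_i-\kappa(r_i-\ell)^n\big)_i\Big),
\]
where the last two blocks are evaluated at $u=\gamma_\varsigma(a,t,\tau)$. The labels of the $a_i$, and those of the $x_i$, are defined locally, and a change of labels permutes the entries of the corresponding blocks. The entries of the first block add up to zero. So $\mathcal S_\varsigma$ is a section of a vector bundle of rank
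\[
(n-1)(k-1)+(n+1)k+k=\dim(\mathcal P\times\mathcal T).
\]
The first block vanishes exactly over $P\setminus P_0$.

The solutions of \eqref{system} with $\Theta\le\rho$ form a compact subset of $[0,1]\times P\times\overline{\mathcal T}$. None of them has $\Theta=\rho$, by Proposition \ref{lower} and because $J\circ\gamma_\varsigma<m_k+\eta_0$ on $P$. None of them lies over $P_0$ when $k$ is large, by \eqref{height}, Proposition \ref{upper} and $p<p^*$. Thus the zeros of $\mathcal S_\varsigma$ in the open subset $\{\Theta<\rho\}$ of $[0,1]\times\mathcal P\times\mathcal T$ form a compact set. The degree of $\mathcal S_\varsigma$ on $\{\Theta<\rho\}$ is therefore independent of $\varsigma$. In view of \eqref{height}, it suffices to show that it equals $1$ for $\varsigma=0$.

\medskip\noindent{\bf Step 3.} {\it Location of the zeros of $\mathcal S_0$.} There are no zeros with $\tau\ge1$. Indeed, choose $i$ with $r_i\le3\ell$, so that $4r_i\le R$. If $M_i>0$, then $u>0$ somewhere in $B_i$, so $B_i$ meets $\{d_a\le R\}$. Then $B_i\subset\{d_a\le2R\}$, where $u\ge0$. By \eqref{kappa}, the last equation in \eqref{system} fails.

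Now let $\tau\le1$, keep $k$ fixed, and let $\varepsilon_0\to0$. We have $0\le\chi_iW_{\varepsilon_0}-y_i\le\min\{W_{\varepsilon_0},C\}$, and the right side tends to zero in $L^{p^*}$. Also $W_{\varepsilon_0}^{p^*}$ concentrates at the points $a_l$. Consider a limit of zeros as $\varepsilon_0\to0$. Since $M_i=\sigma$, each of the $k$ disjoint closed balls $\overline{B_i}$ contains one of the $k$ limit points $a_l$, hence exactly one, which we label $a_i$. The equations $b_i=0$ and $M_i=\sigma$ then give $a_i=x_i$ and $t_i=1$. So for small $\varepsilon_0$, all zeros of $\mathcal S_0$ lie in the open set
\[
\mathcal O=\big\{\tau<1\text{ and, after relabeling, }|a_i-x_i|<\ell/2\text{ for all }i\big\}\subset\mathcal P\times\mathcal T .
\]

Let $\mathcal K$ be the closure in $P\times\overline{\mathcal T}$ of the set of points of $\mathcal O$ where the first block vanishes. On $\mathcal K$, the function $W_{\varepsilon_0}$ tends to zero in $L^{p^*}$ outside $\bigcup_iB_{r_i}(x_i)$, uniformly in the parameters. Moreover,
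\[
(z+u_\lambda)^+\le W_{\varepsilon_0}+C\mathbf 1_{\supp\varphi}\ \text{ in }\Omega,\qquad w\le W_{\varepsilon_0}+h\mathbf 1_{\supp\varphi}\ \text{ in }B,
\]
and $(z+u_\lambda)^+\le C$ on $\bigcup_iB_{r_i}(x_i)$. Hence $\Theta\le C|\supp\varphi|^{1/p^*}+o(1)$ as $\varepsilon_0\to0$. By \eqref{cap} and \eqref{omega}, $\Theta<\rho$ on $\mathcal K$ if $k$ is large and $\varepsilon_0$ is small. The degree to be computed is thus the degree of $\mathcal S_0$ on $\mathcal O$.

\medskip\noindent{\bf Step 4.} {\it Computation of the degree.} On $\mathcal O$, keep the first block, and deform the other two linearly to
\begin{equation}\label{model}
\big(\sigma(t_i^{p^*}-1),\ \sigma t_i^{p^*}(a_i-x_i)\big)_i,\qquad\big(\kappa(\ell+2\ell\tau)^n-\kappa(r_i-\ell)^n\big)_i .
\end{equation}
To see that the zero set of this homotopy is compact, we check that the last two blocks never vanish together on $\mathcal K\setminus\mathcal O$, when $\varepsilon_0$ is small.
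\begin{itemize}
\item As $\varepsilon_0\to0$, the second block of $\mathcal S_0$ converges uniformly on $\mathcal K$ to the first expression in \eqref{model}. This excludes $t_i\in\{\frac12,2\}$ and $|a_i-x_i|=\ell/2$.
\item If $r_i=\ell$, the $i$-th entry of the third block is positive at both ends of the homotopy.
\item If $\tau=0$, then $\Psi_i\le\int W_{\varepsilon_0}^{p-1}\to0$. For an index with $r_i\ge3\ell$, that entry is negative at both ends.
\item If $\tau=1$, take an index with $r_i\le3\ell$. That entry is positive at both ends, by \eqref{kappa} as in Step 3.
\end{itemize}
Next, in the first block, deform $\pi$ linearly to the orthogonal projection $\Pi:\R^n\to\R^{n-1}$. During this second homotopy, \eqref{model} confines the zeros to the compact set where
\[
a_i=x_i,\qquad t_i=1,\qquad r_i=3\ell\quad\text{for all }i,\qquad\tau=\tfrac12 .
\]
The blocks \eqref{model} cut out this set transversally. Its points are described by the $k-1$ unit vectors $\xi$ used in the construction of $\mathcal T_j$, modulo the identifications.

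It remains to solve $\Pi x_1=\dots=\Pi x_k$ on this set. As the radii are equal, each $\xi$ is a fixed positive multiple of the difference of the barycenters of the two families which it joins. Hence $(\Pi x_i)_i$, whose entries add up to zero, is an injective linear function of the $k-1$ vectors $\Pi\xi$. So the equation holds exactly when every $\xi$ is $\pm e_n$, and it is nondegenerate there. All choices of signs give the same point of $\mathcal T_j$. The final section has exactly one zero, which is nondegenerate, and the degree is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{levels}]
For a large power of two $k$, define $\alpha_k$ by
\[
m_k+\alpha_k=\inf_{\gamma\in\Gamma_k}\max_PJ\circ\gamma .
\]
By Propositions \ref{upper} and \ref{link}, $\alpha_k\ge ck^{(1-n)p/p^*}$ and $\alpha_k\to0$. Moreover $\max_{P_0}J\circ\gamma_0<m_k+\alpha_k$ for large $k$. The class $\Gamma_k$ is stable under deformations of $\X$ which do not increase $J$ and fix $\gamma_0(P_0)$. The quantitative deformation lemma \cite[Lemma 2.3]{Wi} then provides a Palais-Smale sequence at the level $m_k+\alpha_k$.
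\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}
We need the following property of the limit equations.
\begin{itemize}
\item[$(Q)$] Let $\Omega_\infty$ be $\R^n$ or a half-space. If $0\ne V\in D^{s,p}(\R^n)$ is nonnegative, vanishes outside $\Omega_\infty$, and solves $\Dp V=V^{p^*-1}$ in $\Omega_\infty$, then $\int V^{p^*}=\sigma$.
\end{itemize}
It holds in cases (a) and (b) of Theorem \ref{main}. In $\R^n$, every such $V$ is a minimizer for $S_{s,p}$, by \cite{DMMS,Ve,Sc} if $s=1$ and by \cite{CLO} if $p=2$. In a half-space there is no such $V$, by \cite[Theorem 1.1]{MW} if $s=1$ and by \cite[Corollary 1.6]{FW} if $p=2$. For the last reference, recall that finite energy solutions are bounded and continuous.

The next proposition is a Struwe type statement; compare \cite{MW} for $s=1$.

\begin{proposition}\label{PS}
Assume $(H)$ and $(Q)$. If $J$ has a Palais-Smale sequence at the level $b$, then $b=I_\lambda(u)+jc_*$ for some solution $u\ge-u_\lambda$ of $(P_\lambda)$ and some integer $j\ge0$.
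\end{proposition}
\begin{proof}
Let $\{u_m\}$ be the sequence. We have $|\partial_tG(x,t)-(t^+)^{p^*-1}|\le C(1+|t|^{q-1})$, so
\[
J(u_m)-\frac1{p^*}\langle J'(u_m),u_m\rangle\ge\frac sn\|u_m\|^p-C(1+\|u_m\|^q).
\]
Hence $\{u_m\}$ is bounded, and we may assume $u_m\rightharpoonup u$. By (F2), $J'(u)=0$. So $u\ge-u_\lambda$ and $u$ solves $(P_\lambda)$. Passing to the limit in $J(u_m)-\frac1p\langle J'(u_m),u_m\rangle$, we find
\begin{equation}\label{defect}
b-I_\lambda(u)=\frac sn\lim_{m\to\infty}\int\big((u_m^+)^{p^*}-(u^+)^{p^*}\big).
\end{equation}

We apply the profile decomposition for the embedding $D^{s,p}(\R^n)\subset L^{p^*}(\R^n)$, see \cite{BCK}. Along a subsequence there are $V_l\in D^{s,p}(\R^n)$, scales $\varepsilon_m^l>0$ and centers $x_m^l$ such that
\[
\lim_{N\to\infty}\limsup_{m\to\infty}\Big|u_m-\sum_{l=1}^N(\varepsilon_m^l)^{-\frac{n-sp}p}V_l\Big(\frac{\cdot-x_m^l}{\varepsilon_m^l}\Big)\Big|_{p^*}=0,
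\]
and $|\log(\varepsilon_m^l/\varepsilon_m^{l'})|+|x_m^l-x_m^{l'}|/\varepsilon_m^l\to\infty$ for $l\ne l'$. Consequently $V_l$ is the weak limit of the corresponding rescalings of $u_m$, and $\int(u_m^+)^{p^*}\to\sum_l\int(V_l^+)^{p^*}$.

Since $\Omega$ is bounded, after passing to a further subsequence a nonzero profile either has convergent parameters with a positive limit scale, or has $\varepsilon_m^l\to0$. There is at most one profile of the first kind, and it accounts for $u$. For a profile of the second kind, the rescaled domains converge to a set $\Omega_\infty$ which is $\R^n$ or a half-space, and the lower order terms disappear in the limit. So $V_l$ vanishes outside $\Omega_\infty$, and by (F2) it solves $\Dp V_l=(V_l^+)^{p^*-1}$ in $\Omega_\infty$. Testing with its negative part shows that $V_l\ge0$. By $(Q)$, $\int V_l^{p^*}=\sigma$. The number $j$ of such profiles is therefore finite, and the right side of \eqref{defect} equals $jc_*$.
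\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both $(H)$ and $(Q)$ hold, and the argument uses nothing else. Let $k$ be a large power of two. By Theorem \ref{levels} and Proposition \ref{PS}, there are a solution $u_k$ of $(P_\lambda)$ and an integer $j_k\le k$ such that
\[
I_\lambda(u_k)=m_0+j_kc_*+\alpha_k .
\]
For large $k$ we have $0<\alpha_k<\min\{\eta,c_*\}$, with $\eta$ from Lemma \ref{ground}(i). If $j_k\le0$, that lemma gives $u_k=\pm u_\lambda$. Then $\alpha_k$ is an integer multiple of $c_*$, which is impossible. Hence $j_k\ge1$ and
\[
I_\lambda(u_k)>m_0+c_*>0 .
\]
Finally, $I_\lambda(u_k)-m_0\equiv\alpha_k$ modulo $c_*$. Since $\alpha_k>0$ and $\alpha_k\to0$, the energies $I_\lambda(u_k)$ take infinitely many values.
\end{proof}

\end{document}
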